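\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Y}{\mathrm Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sm}{\mathcal S}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\sa}{\mathsf a}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sw}{\mathsf w}
\newcommand{\sx}{\mathsf x}
\newcommand{\me}{\mathfrak e}
\newcommand{\td}{\tilde d}

\begin{document}

\title[Conjugacy classes in arbitrary proper actions]{Counting conjugacy classes in arbitrary proper actions with contracting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

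\begin{abstract}
We determine exactly which proper actions with a contracting element and finite critical exponent $\omega$ satisfy the prime conjugacy growth formula
$$\sharp \CC(o,n)\asymp \frac{e^{\omega n}}{n}.$$
Gekhtman and Yang proved this formula for statistically convex-cocompact actions. We show that it holds if and only if the action is divergent and the excursions of geodesics away from the orbit satisfy one explicit inequality. The criterion comes from a formula for conjugacy growth that needs no growth gap and no divergence. As an application, let $G$ be a non-elementary group acting geometrically with a contracting element. Then the kernel of any epimorphism $G\to\mathbb Z$ satisfies the prime conjugacy growth formula, although its orbit grows only like $e^{\omega n}/\sqrt n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Motivation}
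Let a group $G$ act properly by isometries on a proper geodesic metric space $(\Y,d)$ with a basepoint $o$. Put
$$|g|=d(o,go),\qquad N(o,n)=\{g\in G:|g|\le n\},\qquad \omega=\limsup_{n\to\infty}\frac{\log\sharp N(o,n)}{n}.$$
An element $f$ is \emph{contracting} if $n\mapsto f^no$ is a quasi-isometric embedding and, for some $C$, every geodesic at distance more than $C$ from $\langle f\rangle o$ has nearest point projection of diameter at most $C$ to $\langle f\rangle o$. \emph{Throughout, $G$ is non-elementary (not virtually cyclic), contains a contracting element, and has $\omega<\infty$.}

The \emph{algebraic length} of a conjugacy class is $\ell_o[g]=\min\{|h|:h\in[g]\}$. Its \emph{stable length} is $\tau[g]=\lim|g^n|/n\le \ell_o[g]$. Let $\CC(o,n)$ be the set of classes of algebraic length at most $n$. The \emph{prime conjugacy growth formula} is the estimate $\sharp\CC(o,n)\asymp e^{\omega n}/n$, a coarse form of the prime geodesic theorem of Margulis \cite{Mar}. Formulae of this shape are known for the following actions:
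\begin{enumerate}
\item geometrically finite actions on CAT($-1$) spaces with finite Bowen--Margulis measure, where closed geodesics are counted \cite{Rob};
\item hyperbolic groups on their Cayley graphs \cite{CK,AC};
\item statistically convex-cocompact (SCC) actions with a contracting element, by the main theorem of Gekhtman and Yang \cite{GY}.
\end{enumerate}
These actions have \emph{purely exponential growth}, $\sharp N(o,n)\asymp e^{\omega n}$. For them the formula says that there are about $\sharp N(o,n)/n$ classes. Ding and Yang \cite{DY} recently proved this last estimate for every word metric on a finitely generated acylindrically hyperbolic group.

Much less is known when geodesics spend most of their time far from the orbit. The closest work is that of Vidotto \cite{Vid}. He treats certain divergent Schottky groups with infinite Bowen--Margulis measure and regularly varying cusps, and obtains orbit asymptotics and a lower bound for closed geodesics.

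\subsection{Statement of main results}
We replace the SCC hypothesis by a condition that is necessary and sufficient.

As in \cite{Yang,GY}, let $\OO_M$ be the set of $h\in G$ for which some geodesic from $B(o,M)$ to $B(ho,M)$ has its interior outside the $M$-neighborhood of $Go$. We allow degenerate geodesics, so $1\in\OO_M$. We call the elements of $\OO_M$ \emph{excursions}. The SCC condition asks that they grow at an exponential rate smaller than $\omega$. For integers $n\ge0$ set
$$\sx(n)=e^{-\omega n}\,\sharp\{h\in\OO_M:n-1<|h|\le n\},\qquad \mu(n)=\sum_{j=0}^n(1+j)\sx(j).$$
We also use the truncated Poincar\'e series $U(r)=\sum_{|g|\le r}e^{-\omega|g|}$.

\begin{defn}
The action is \emph{divergent} if $U$ is unbounded. It is \emph{uniformly divergent} if there is $L>1$ with $U(Ln)\ge2U(n)$ for all large $n$. It has \emph{tame excursions} if
\begin{equation}\label{tame}
\sup_{n\ge0}\ \sum_{j=0}^n\frac{(1+j)\,\sx(j)}{\mu(n-j)}<\infty .
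\end{equation}
\end{defn}

For a contracting element $g$, the group $E^+(g)$ of elements commuting with a positive power of $g$ maps onto $\mathbb Z$ with finite kernel. Following \cite{GY}, we call $g$ \emph{strongly primitive} if its image is $\pm1$. Such an element is not a proper power. Let $\CC''(o,n)\subset\CC(o,n)$ consist of the classes of strongly primitive contracting elements.

\begin{mainthm}
For every sufficiently large $M$, the following are equivalent.
\begin{enumerate}
\item $\sharp\CC(o,n)\asymp e^{\omega n}/n$.
\item $\sharp\CC''(o,n)\asymp e^{\omega n}/n$.
\item The action is divergent and has tame excursions.
\end{enumerate}
If they hold, then
$$\sharp N(o,n)\asymp\frac{e^{\omega n}}{\mu(n)}\qquad\text{and}\qquad \sum_{n\ge1}\frac1n\Big(1-\frac{\sharp\CC''(o,n)}{\sharp\CC(o,n)}\Big)<\infty .$$
\end{mainthm}

\begin{rem}
The main theorem of \cite{GY} counts four families: all classes or primitive classes, with or without the requirement $0<\tau[g]\le n$. Each lies between $\CC''(o,n)$ and $\CC(o,n)$, so each is covered.

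Condition \eqref{tame} is automatic when $\mu$ is bounded, which is the analogue of the finiteness condition of Dal'bo, Otal and Peign\'e \cite{DOP}. By Lemma \ref{renewal}, $\mu$ is bounded for actions of purely exponential growth, and these include all SCC actions \cite{Yang}. Condition \eqref{tame} is much weaker: it holds, for example, if $\sx(n)\asymp n^{-1-\alpha}$ for some $\alpha>0$.

For SCC actions the proportion of primitive classes tends to $1$ exponentially fast \cite{GY}. The last assertion above gives convergence along a set of density one. In our generality the full limit need not exist; see \S\ref{examples}.
\end{rem}

The Main Theorem rests on the following formula, which needs only the standing assumptions.

\begin{thm}\label{formula}
For sufficiently large $M$, let
$$\Sigma(n)=\sum_{h\in\OO_M}(1+|h|)\,\sharp N(o,n-|h|).$$
There is $R>0$ such that, for all large $n$,
$$\frac{\Sigma(n-R)}n\prec\sharp\CC''(o,n)\le\sharp\CC(o,n)\prec\frac{\Sigma(n+R)}n .$$
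\end{thm}

The term $h=1$ gives the familiar $\sharp N(o,n)/n$, but long excursions can contribute much more. We can also separate the two halves of the prime conjugacy growth formula.

\begin{thm}\label{halves}
\begin{enumerate}
\item The upper bound always holds on average:
$$\frac1n\sum_{j=1}^n\frac{\sharp\CC(o,j)}{e^{\omega j}/j}\prec1 .$$
\item The lower bound $\sharp\CC(o,n)\succ e^{\omega n}/n$ holds if and only if the action is uniformly divergent. The same is true for $\CC''(o,n)$.
\end{enumerate}
\end{thm}

All our estimates are up to multiplicative constants. We do not address exact asymptotics.

\subsection{Applications}
The criterion applies to many natural actions without purely exponential growth.

\begin{thm}\label{kernel}
Suppose that $G$ acts cocompactly, and let $H$ be the kernel of an epimorphism $G\to\mathbb Z$. Then
$$\sharp\big(H\cap N(o,n)\big)\asymp\frac{e^{\omega n}}{\sqrt n},$$
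and the number of $H$-conjugacy classes of $H$ meeting $N(o,n)$ is $\asymp e^{\omega n}/n$.
\end{thm}

Examples include fiber subgroups of closed hyperbolic $3$-manifold groups acting on $\mathbb H^3$. They also include Bestvina--Brady subgroups of non-cyclic irreducible right-angled Artin groups, with the standard word metric of the ambient group. In negative curvature, the orbit estimate goes back to Pollicott and Sharp \cite{PS}, who obtain an asymptotic.

We also extend the transcendence results of \cite{AC,GY} to all divergent actions.

\begin{cor}\label{series}
If the action is divergent and $|g|\in\mathbb Z$ for all $g$, then the conjugacy growth series $\mathcal P(z)=\sum_{[g]}z^{\ell_o[g]}$ is transcendental over $\mathbb Q(z)$.
\end{cor}

\subsection{Outline of the proof of the Main Theorem}
The argument of \cite{GY} discards several exponentially negligible sets. Without a growth gap these sets need not be negligible, so we need a description of every element.

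\smallskip\noindent\textbf{1. A free monoid.}
From the standard paths of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}, we build a free monoid $\WW^*\subset G$ on which length is almost additive. Every element of $G$ can be moved into it by bounded multiplications. This is a version of Yang's extension lemma \cite{Yang}. Standard paths are also used for counting in \cite{DY}.

\smallskip\noindent\textbf{2. Weighted cyclic permutations.}
As in \cite{CK,GY}, we count a class through its cyclic permutations. Letters may be arbitrarily long, so we weight each permutation by the length of its first letter. Comparing letters with excursions then gives Theorem \ref{formula}.

\smallskip\noindent\textbf{3. A coarse renewal theorem.}
It remains to estimate $\sharp N(o,n)$ for every $n$. This is a renewal problem whose mean may be infinite. For independent steps with regularly varying tails it is the subject of the strong renewal theorem of Caravenna and Doney \cite{CD}, and we follow them in isolating a big jump. Here there is no regular variation, and each use of independence costs a constant factor. We recover this loss at each scale by repeated trials, in the manner of Doeblin's minorization argument. The result is a stopping time whose position has a nearly flat distribution.

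\smallskip
Section \ref{prelim} collects the geometric input. Sections \ref{monoid} and \ref{counting} carry out the first two steps, and Sections \ref{flatsec} and \ref{end} the third. Section \ref{apps} contains the applications and examples.

\section{Preliminaries}\label{prelim}

\subsection{Notations and conventions}
Balls and neighborhoods are closed. The symbols $\prec,\succ,\asymp$ denote inequalities up to positive multiplicative constants. These may depend on the action, on $o$ and $M$, and on the choices made in this section.

A \emph{sequence} is a function $\mathbb Z\to[0,\infty)$ vanishing on negative integers. Put $\dot{\mathsf s}(n)=(1+n)\mathsf s(n)$. We write $\mathsf s\preceq\mathsf t$ if there is $C$ with
$$\mathsf s(n)\le C\sum_{|i|\le C}\mathsf t(n+i)\quad\text{for all }n,$$
and $\mathsf s\approx\mathsf t$ if $\mathsf s\preceq\mathsf t\preceq\mathsf s$. The relation $\preceq$ is transitive, and it is preserved by convolution and by the dot. Also $(\mathsf s*\mathsf t)^{\textstyle\cdot}\le\dot{\mathsf s}*\mathsf t+\mathsf s*\dot{\mathsf t}$.

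The \emph{profile} of $Z\subset G$ is the sequence $e^{-\omega n}\sharp\{g\in Z:\lceil|g|\rceil=n\}$. Thus $\sx$ is the profile of $\OO_M$. Let $\su$ be the profile of $G$, so that $U(n)\asymp\sum_{j\le n}\su(j)$. A convolution of profiles counts tuples by total length. Hence a map between sets of elements or tuples gives a relation $\preceq$ whenever its fibers have bounded size and it changes total length by a bounded amount.

\subsection{Contracting property}\label{axes}
Fix a contracting element $f$. Let $E$ be the maximal elementary subgroup containing it, and put $A=Eo$. The group $E$ stabilizes $A$, and it contains every $g$ for which $gA$ is at finite Hausdorff distance from $A$ \cite[Lemma 2.11]{Yang}. Let $\mathbb X$ be the set of translates of $A$, which we call \emph{axes}.

For use in \S\ref{kernelsec}, we allow $\mathbb X$ to consist of the translates of $A$ under a larger properly acting group in which $f$ has the same maximal elementary subgroup. All proofs below cover this case.

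Let $\pi_X$ be the nearest point projection to $X$. Put $d_X(Z)=\operatorname{diam}\pi_X(Z)$ and $d_X(Z,Z')=d_X(Z\cup Z')$. The following facts are standard; see \cite[\S2]{Yang} and \cite[\S2]{DY}. There is $\theta>0$ such that, for distinct axes $X,X'$ and every geodesic $[x,y]$:
\begin{itemize}
\item[(C1)] $d_X(X')\le\theta$ and $d_X([x,y])\le d_X(x,y)+\theta$;
\item[(C2)] if $d_X(x,y)>\theta$, then every point of $\pi_X(x)$ is within $\theta$ of $[x,y]$.
\end{itemize}
The family $\mathbb X$ satisfies the projection axioms of \cite{BBF}; see \cite[\S6.1]{GY}. We enlarge $\theta$ and apply \cite[Theorem 4.1]{BBFS}. This gives an invariant family of symmetric functions $\td_V$ on $(\mathbb X\setminus\{V\})^2$ that satisfy the triangle inequality and the following:
\begin{itemize}
\item[(C3)] $|\td_V-d_V|\le\theta$ and $\td_V(X,X)\le\theta$, and for given $X,Z$ only finitely many $V$ have $\td_V(X,Z)>\theta$;
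\item[(C4)] if $\td_V(X,Z)>\theta$, then $X\ne Z$ and $\td_Z(X,\cdot)=\td_Z(V,\cdot)$.
\end{itemize}
Finally, \cite[Proposition 2.9(1)]{GY} on periodic admissible paths gives a constant $K_0$ with the following property.
\begin{itemize}
\item[(C5)] Suppose that $gA\ne A$, that $x,y\in A$ satisfy $d(x,y)\ge K_0$, and that $[y,gx]$ has projections of diameter at most $2\theta$ to $A$ and $gA$. Then $g$ is contracting.
\end{itemize}

\subsection{Standard paths}
Fix $b\in G\setminus E$ and put $B=bA$. Fix $K>K_0+10\theta$ so large that $\td_V(A,B)\le K$ for all $V\ne A,B$.

A \emph{chain} is a sequence of axes in which consecutive terms are distinct and $\td_{X_i}(X_{i-1},X_{i+1})>K$ at each interior term. We use the following consequences of (C4) and \cite[Proposition 2.3, Lemma 2.4, Corollary 2.5]{BBFS}.
\begin{itemize}
\item[(S1)] The terms of a chain are distinct. The function $\td_{X_j}(X_i,\cdot)$ is the same for all $i<j$, and the same for all $i>j$. In particular, subsequences of chains are chains.
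\item[(S2)] For $X\ne Z$, the axes $X$, $Z$ and all $V$ with $\td_V(X,Z)>K$ form a chain from $X$ to $Z$. It is called the \emph{standard path} $[X,Z]$. Subpaths and reverses of standard paths are standard.
\item[(S3)] If $X_0,\dots,X_l$ is a chain, then $[X_0,X_l]$ is the concatenation of the paths $[X_i,X_{i+1}]$.
\end{itemize}

\begin{lem}\label{pass}
For every $r\ge0$ there is $\iota(r)\ge1$ with the following properties. Let $X_0,\dots,X_l$ be a standard path, $x\in X_0$ and $z\in X_l$.
\begin{enumerate}
\item If $0<i<l$, then $d_{X_i}(x,z)>K-3\theta$.
\item If $i\ge\iota(r)$, then $d(x,X_i)>r+\theta$, and $d_{X_i}(x,x')\le\theta$ for all $x'\in B(x,r)$.
\item If $\iota(r)\le i\le l-\iota(r)$, then any geodesic $\gamma$ from $B(x,r)$ to $B(z,r)$ passes within $4\theta$ of every point of $\pi_{X_i}(X_{i+1})$. For $\gamma=[x,z]$ this holds whenever $0<i<l$.
\end{enumerate}
\end{lem}

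\begin{proof}
Assertion (1) follows from (S1), (C1) and (C3).

If $d(x,X_i)\le r+\theta$, then $X_1,\dots,X_{i-1}$ all meet $B(x,r+2\theta)$, by (1) and (C2). Properness then bounds $i$ in terms of $r$. The rest of (2) follows from (C2).

In (3), the endpoints $\gamma_\pm$ satisfy $d_{X_i}(\gamma_-,\gamma_+)>K-5\theta$. So $\gamma$ passes within $\theta$ of $\pi_{X_i}(\gamma_+)$, and hence within $2\theta$ of $\pi_{X_i}(z)$. Finally, $d_{X_i}(X_l,X_{i+1})\le2\theta$ by (S1) and (C3).
\end{proof}

\section{A free monoid of contracting elements}\label{monoid}

\subsection{Marked edges and letters}
By the choice of $K$, the path $[A,B]$ is a single oriented edge $\me$. Its stabilizer $F\le E$ preserves the bounded set $\pi_A(B)$, so $F$ is finite. The oriented edges $t\me$ with $t\in G$ are called \emph{marked}.

Let $\Sm$ be the set of $g\in G$ such that some standard path has first edge $\me$ and last edge $g\me$. This path is $[A,gB]$. Let $\|g\|+1$ be its number of marked edges, so that $\|g\|=0$ exactly when $g\in F$.

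For $g,h\in\Sm$, the paths $[A,gB]$ and $g[A,hB]$ overlap in $g\me$ and together form a chain. By (S3), $gh\in\Sm$ and $\|gh\|=\|g\|+\|h\|$. Conversely, if $t\me$ is a marked edge of $[A,gB]$, then $t$ and $t^{-1}g$ lie in $\Sm$ by (S2).

Choose a set $\WW$ of representatives of the cosets $gF\subset\Sm$ with $\|g\|=1$, and call its elements \emph{letters}. Reading the marked edges in order, we see that each $g\in\Sm$ has a unique expression
$$g=a_1\cdots a_k\varphi,\qquad a_i\in\WW,\quad\varphi\in F,\quad k=\|g\|.$$
So $\WW$ generates a free monoid $\WW^*\subset G$, whose elements we call \emph{words}. Let $\sa$ and $\sw$ be the profiles of $\WW$ and $\WW^*$.

Fix $D\ge8\theta+2d(o,\pi_A(B))+2\max_{\varphi\in F}|\varphi|$. In the situation of Lemma \ref{pass}(3),
\begin{equation}\label{near}
(X_i,X_{i+1})=t\me\quad\Longrightarrow\quad d(to,\gamma)\le D/2 .
\end{equation}

\begin{lem}\label{length}
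\begin{enumerate}
\item For $g,h\in\Sm$ we have $|g|+|h|-D\le|gh|\le|g|+|h|$.
\item For $g=a_1\cdots a_k\varphi\in\Sm\setminus F$ we have $1+|g|\asymp\sum_i(1+|a_i|)$.
\item Every $g\in\Sm\setminus F$ is contracting, and $|g|-D\le\tau[g]\le\ell_o[g]\le|g|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear if $g$ or $h$ lies in $F$. Otherwise $g\me$ is an edge of $[A,ghA]$ other than the first, and \eqref{near} applies to $[o,gho]$.

(2) By properness there is $k_0$ such that $\|h\|\ge k_0$ implies $|h|\ge2D$. Cutting $g$ into blocks and using (1) gives $|g|\ge D\lfloor k/k_0\rfloor$. By (1) again, $|g|-D\le\sum|a_i|\le|g|+kD$.

(3) The inequalities follow from (1) applied to powers of $g$. Take $x\in\pi_A(g^{-1}A)$ and $y\in\pi_A(gA)$. Since $g^{-1}A,A,gA$ is a chain, $d(x,y)>K-3\theta$. Both endpoints of $[y,gx]$ project into $\pi_A(gA)$ on $A$, and into $\pi_{gA}(A)$ on $gA$. So (C1) and (C5) apply.
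\end{proof}

For $g\in G$ let $\kappa(g)$ be the number of marked edges of $[A,gA]$, with $\kappa=0$ on $E$. Put $\VV_k=\{g:\kappa(g)\le k\}$, and let $\sv_k$ be its profile.

\begin{lem}\label{complete}
There is a finite set $\Omega\subset\langle E,b\rangle$ such that every $g\in G$ has a \emph{completion} $\hat g=pgq\in\WW^*$ with $p,q\in\Omega$ and $\|\hat g\|\le\kappa(g)+2$.
\end{lem}

\begin{proof}
Choose $j$ so that $\td_A(b^{-1}A,f^jb^{-1}A)$ and $\td_A(B,f^jB)$ exceed $2K$. Let $g\notin E$. By the triangle inequality there are $s,s'\in\{1,f^j\}$ such that
$$sb^{-1}A,\quad A,\quad gA,\quad gs'B$$
is a chain. Its first pair is $sb^{-1}\me$ and its last pair is $gs'\me$. By (S3), $bs^{-1}gs'$ lies in $\Sm$ and has $\kappa(g)+1$ letters. Multiplying on the right by an element of $F$ gives a word. If $g\in E$, apply this to $gb$, for which $\kappa(gb)=1$.
\end{proof}

Thus $\su\approx\sw$ and $\sv_k\preceq\sum_{i\le k+2}\sa^{*i}$. Freeness gives $\sa*\sw\preceq\sw$. Therefore, for each fixed $k$,
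\begin{equation}\label{absorb}
\sv_k*\su\preceq\su,\qquad \dot\sv_k*\su\preceq\dot\sa*\su .
\end{equation}
Counting words with one distinguished letter, and using Lemma \ref{length}(2), gives
\begin{equation}\label{cheb}
\dot\su\approx\su*\dot\sa*\su .
\end{equation}

There are at least two letters. Otherwise finitely many cosets of cyclic subgroups would cover $G$, and $G$ would be virtually cyclic by Neumann's lemma. Prefixing completions by words in two fixed letters, we find $c_0>0$ such that
\begin{equation}\label{growth}
\sharp N(o,n)\prec e^{-c_0r}\,\sharp N(o,n+r)\qquad(n,r\ge0).
\end{equation}
In particular $\omega>0$.

\subsection{Conjugacy in the monoid}

\begin{lem}\label{closing}
There is $k_1$ such that every $g$ with $|g|=\ell_o[g]$ and $\kappa(g)>k_1$ is conjugate to an element of $\Sm\setminus F$.
\end{lem}

\begin{proof}
Let $t\me=(X,X')$ be a middle marked edge of $[A,gA]$. By \eqref{near}, the points $x=to\in X$ and $x'=tbo\in X'$ lie within $D_1=D+|b|$ of $[o,go]$. Minimality of $g$ gives
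\begin{equation}\label{minimal}
d(y,gy)\ge|g|\ge d(y,go)+d(go,gy)-2D_1\qquad(y=x,x').
\end{equation}
Among the two vertices following $X'$, choose $Z\ne gX$. If $k_1$ is large, then $d(go,Z)>D_1+2\theta$ by Lemma \ref{pass}(2).

Let $z\in\pi_Z(go)$. The geodesic $[x,go]$ passes within $\theta$ of $z$. If $d_Z(go,gx)>\theta$, then so does $[go,gx]$, and
$$d(x,gx)\le d(x,go)+d(go,gx)-2d(go,z)+4\theta .$$
This contradicts \eqref{minimal}. Hence $d_Z(go,gx)\le\theta$. It follows that $\td_Z(gA,gX)\le4\theta$, and so $\td_Z(X',gX)>\theta$. By (C4), $gX\ne X'$ and
$$\td_{X'}(X,gX)=\td_{X'}(X,Z)>K .$$
The same argument with $x'$, $g^{-1}$ and a vertex preceding $X$ gives $\td_X(g^{-1}X',X')>K$. So $X,X',gX,gX'$ is a chain, and $t^{-1}gt\in\Sm\setminus F$ by (S3).
\end{proof}

For $g=a_1\cdots a_k\varphi\in\Sm\setminus F$, define the \emph{weight} $\rho(g)=1+|a_1|$.

\begin{lem}\label{cyclic}
\begin{enumerate}
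\item If $g\in\Sm\setminus F$ is strongly primitive, then
$$\sum_{h\in[g]\cap\Sm}\rho(h)\asymp1+|g| .$$
\item The number of elements of $\Sm\setminus F$ of length at most $n$ that are not strongly primitive is $\prec n\,\sharp N(o,n/2+D)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $g\in\Sm\setminus F$ let $\mathbb A(g)=\bigcup_ig^i[A,gB]$. This is an oriented bi-infinite path whose finite subpaths are standard, and $g$ translates it forward.

We claim that two such paths $\mathbb A,\mathbb A'$ coincide if one element $s$ translates both forward. Take consecutive vertices $V_-,V,V_+$ of $\mathbb A$, and vertices $X\in\mathbb A$ and $X'\in\mathbb A'$. For large $i$, (C3) gives
$$\td_{V_+}(s^iX,s^iX')=\td_{s^{-i}V_+}(X,X')\le\theta .$$
Hence $\td_{V_+}(V,s^iX')>\theta$, and $\td_V(s^iX',\cdot)=\td_V(V_+,\cdot)$ by (C4). Likewise $\td_V(s^{-i}X',\cdot)=\td_V(V_-,\cdot)$. So $V$ lies on $[s^{-i}X',s^iX']\subset\mathbb A'$. By symmetry the vertex sets agree. The edges then agree by (S2), and $s$ determines the orientation. This proves the claim.

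By the claim, $E^+(g)$ acts on $\mathbb A(g)$ by translations, with kernel contained in $F$. So $g$ is strongly primitive exactly when no element of $E^+(g)$ translates by a smaller positive amount.

(1) Write $g=a_1\cdots a_k\varphi$ and $c_i=a_1\cdots a_{i-1}$ for $1\le i\le k$. The element $g_i=c_i^{-1}gc_i$ lies in $\Sm$ and has first letter $a_i$. The $g_i$ are distinct. Indeed, if $g_i=g_j$ with $i<j$, then $c_jc_i^{-1}$ commutes with $g$ and translates by a smaller positive amount.

Conversely, let $h=c^{-1}gc\in\Sm$. The claim gives $c\mathbb A(h)=\mathbb A(g)$. So $c\me$ is a marked edge of $\mathbb A(g)$, and $c\in\langle g\rangle c_iF$ for some $i$. Thus $h$ is an $F$-conjugate of $g_i$, and its first letter lies in $Fa_iF$. Now apply Lemma \ref{length}(2).

(2) Let $g_0\in E^+(g)$ have the least positive translation. Then $g_0\in\Sm\setminus F$, and $g\in g_0^jF$ with $2\le j\le\|g\|\prec n$. Lemma \ref{length}(1) gives $2|g_0|\le|g|+2D$.
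\end{proof}

\section{Counting conjugacy classes by excursions}\label{counting}

From now on $M\ge5\theta$.

\subsection{Letters and excursions}

\begin{lem}\label{excursion}
There is $k$ such that $\OO_M\subset\VV_k$ and $\dot\sa\preceq\sv_k*\dot\sx*\sv_k$.
\end{lem}

\begin{proof}
Let $h\in\OO_M$ with $|h|>2M$, and let $\gamma$ be a geodesic as in the definition. If $\kappa(h)$ is large, Lemma \ref{pass}(3) shows that $\gamma$ comes within $4\theta$ of an axis $tA\subset Go$. This is impossible, so $\kappa$ is bounded on $\OO_M$.

Now let $a\in\WW$, and let $y\in[o,ao]$ be at integer distance from $o$. If $d(y,Go)\le M$, put $y_\pm=y$. Otherwise let $(y_-,y_+)$ be the maximal open subsegment containing $y$ outside the $M$-neighborhood of $Go$. Choose $g_\pm\in G$ with $d(g_\pm o,y_\pm)\le M$. Then
$$a=g_-\cdot h\cdot(g_+^{-1}a),\qquad h=g_-^{-1}g_+\in\OO_M,$$
and the lengths of the three factors add up to $|a|+O(1)$. The factors determine $a$ and leave $O(1+|h|)$ choices for $y$. It remains to bound $\kappa$ on the outer factors. By symmetry we treat only $g_-$.

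Suppose that $[A,g_-A]$ is long. Choose an interior vertex $Z\ne aA$ that lies $\iota(M)$ or $\iota(M)+1$ steps before its end, and let $V$ be the preceding vertex. By Lemma \ref{pass}, $d_Z(o,y_-)>K-4\theta$. Since $y_-\in[o,ao]$, properties (S1), (C1) and (C3) give
$$\td_Z(V,aA)=\td_Z(A,aA)>K-6\theta>\theta .$$
By (C4), $\td_V(A,aA)=\td_V(A,Z)>K$. So $[A,V]$ is an initial subpath of $[A,aA]$, which has only one marked edge. Hence $\kappa(g_-)$ is bounded.
\end{proof}

Together with \eqref{absorb}, the lemma gives
\begin{equation}\label{Lambda}
\Lambda:=\dot\sx*\su\approx\dot\sa*\su .
\end{equation}
Rounding up $|h|$ in the definition of $\Sigma(n)$ costs a bounded factor and a shift of $n$ by at most one. So from now on we take
$$\Sigma(n)=\sum_{j\le n}e^{\omega j}\Lambda(j).$$

\begin{proof}[Proof of Theorem \ref{formula}]
Let $\Sigma_0(n)$ be the total weight of the elements of $\Sm\setminus F$ of length at most $n$. Splitting off the first letter and using \eqref{Lambda}, we find $C$ with
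$$\Sigma(n-C)\prec\Sigma_0(n)\prec\Sigma(n+C).$$
Since $\Sigma(n)\ge\sharp N(o,n)$, inequality \eqref{growth} shows that for every fixed $C'$,
\begin{equation}\label{small}
n^2\,\sharp N(o,n/2+C')=o\big(\Sigma(n-C)\big).
\end{equation}

By Lemma \ref{cyclic}(2) and \eqref{small}, strongly primitive elements carry at least half of $\Sigma_0(n)$ for large $n$. By Lemma \ref{cyclic}(1), each of their classes carries $O(n)$. This proves the lower bound.

For the upper bound, \eqref{small} lets us ignore classes with $\ell_o[g]\le n/2$. By Lemma \ref{length}(3), all representatives in $\Sm\setminus F$ of a class in $\CC(o,n)$ have length at most $n+D$. There are three kinds of remaining classes.
\begin{itemize}
\item A strongly primitive class meeting $\Sm\setminus F$ contributes $\succ n$ to $\Sigma_0(n+D)$.
\item The other classes meeting $\Sm\setminus F$ are negligible, by Lemma \ref{cyclic}(2) and \eqref{small}.
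\item A class missing $\Sm\setminus F$ has a minimal representative in $\VV_{k_1}$, by Lemma \ref{closing}. Since $\dot\sv_{k_1}\le\dot\sv_{k_1}*\su\preceq\Lambda$, there are $\prec\Sigma(n+R)/n$ such classes for a suitable $R$.
\end{itemize}
The upper bound follows.
\end{proof}

The same argument shows that
\begin{equation}\label{nonprim}
\sharp\big(\CC(o,n)\setminus\CC''(o,n)\big)\prec n\,\sharp N(o,n/2+2D)+\sharp\big(\VV_{k_1}\cap N(o,n)\big).
\end{equation}

\subsection{Averaged estimates}
For a sequence $\mathsf s$ and $n\ge0$, put
$$\bar{\mathsf s}(n)=\sum_{j\ge n}\mathsf s(j),\qquad m_{\mathsf s}(n)=\sum_{i=0}^n\bar{\mathsf s}(i)=\sum_j\big(1+\min(j,n)\big)\mathsf s(j).$$
Write $m=m_{\sx}$. Then $\mu\le m$, the function $m$ is nondecreasing, and $m(n)/(n+1)$ is nonincreasing. The next lemma is a coarse form of Erickson's renewal inequality \cite{Eri}.

\begin{lem}\label{renewal}
\begin{enumerate}
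\item The sequences $\sa$, $\sv_k$ and $\sx$ are summable, and $m_{\sa}\asymp m$.
\item We have $\su*\bar\sa\prec1$. In particular, $\su$ is bounded and $U(n)m(n)\prec n$.
\item If the action is divergent, then $U(n)m(n)\asymp n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P(s)=\sum_{w\in\WW^*}e^{-s|w|}$, which is finite for $s>\omega$. Let $Z\subset\WW^*$ be \emph{prefix-free}: no word of $Z$ is a proper prefix of another. Concatenation is injective on $Z\times\WW^*$, so $P(s)\sum_{w\in Z}e^{-s|w|}\le P(s)$. Letting $s\downarrow\omega$ gives the Kraft inequality
\begin{equation}\label{kraft}
\sum_{w\in Z}e^{-\omega|w|}\le1 .
\end{equation}

(1) Taking $Z=\WW$ shows that $\sa$ is summable, and hence so are $\sv_k$ and $\sx$. Since $\sx\preceq\sum_{i\le k+2}\sa^{*i}$ and $j\mapsto\min(j,n)$ is subadditive, $m\prec m_{\sa}$. For the converse, write
$$m_{\mathsf s}(n)=\sum_j\dot{\mathsf s}(j)\min\Big(1,\frac{1+n}{1+j}\Big).$$
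The last factor is nonincreasing in $j$, and changes by a factor of at most $2$ at each step. So $\dot\sa\preceq\sv_k*\dot\sx*\sv_k$ gives $m_{\sa}\prec m$.

(2) The number $(\sw*\bar\sa)(n)$ is at most $\sum e^{-\omega|va|}$, summed over words $v$ and letters $a$ with $|v|\le n\le|v|+|a|+2$. Suppose that one such word $va$ is a proper prefix of another, $v'a'$. Then $v'=vaz$ with $|z|\le2D+2$, so $\|z\|$ is bounded. These words therefore split into boundedly many prefix-free sets, and \eqref{kraft} gives $\sw*\bar\sa\prec1$. Summing over $0,\dots,2n$ gives $U(n)m(n)\prec n$.

(3) A word of length more than $n$ has a prefix $va$ with $|v|\le n<|v|+|a|$. So for $\omega<s\le\omega+1$,
$$P(s)\le U(n)+C\,(\sw*\bar\sa)(n)\,P(s).$$
By divergence, $P(s)\to\infty$ as $s\downarrow\omega$. Hence $(\sw*\bar\sa)(n)\ge1/C$ for all $n\ge0$. Now sum over $0,\dots,n$.
\end{proof}

\begin{lem}\label{uniform}
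The following are equivalent.
\begin{enumerate}
\item The action is uniformly divergent.
\item The action is divergent and $m\asymp\mu$.
\item $U(n)\mu(n)\succ n$.
\end{enumerate}
They hold if the action is divergent and has tame excursions.
\end{lem}

\begin{proof}
Since $\sx$ is summable, $m(n)=o(n)$. So (2) and (3) are equivalent by Lemma \ref{renewal}. Under (2),
$$\frac{m(n)}{n+1}-\frac{m(2n+1)}{2n+2}\ge\frac{\mu(n)}{2n+2}\succ\frac{m(n)}{n+1}.$$
Iterating this and using $U(n)\asymp n/m(n)$ gives (1).

Under (1) the action is divergent, so there is an integer $L$ with $\frac{m(Ln)}{Ln+1}\le\frac{m(n)}{2(n+1)}$ for large $n$. Then
$$m(n)\le\mu(Ln)+(n+1)\bar\sx(Ln)\le\mu(Ln)+m(n)/2 .$$
Thus $\mu(Ln)\succ m(Ln+L)$, and (2) follows by monotonicity.

Finally assume \eqref{tame}, and let $V(n)=\sum_{i=0}^n1/\mu(i)$. Summing \eqref{tame} over $0,\dots,2n$ gives $\mu(n)V(n)\prec n$. As $\mu$ is nondecreasing, $V(n)\asymp n/\mu(n)$. Hence $V(2n)-V(n)\ge n/\mu(2n)\succ V(2n)$, so $V$ increases by a definite factor at each doubling. Therefore
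$$\bar\sx(n+1)\le\sum_{i\ge0}\frac{\mu(2^{i+1}n)}{2^in}\prec\sum_{i\ge0}\frac1{V(2^{i+1}n)}\prec\frac{\mu(n)}n .$$
This gives $m\prec\mu$.
\end{proof}

\section{Flat stopping times}\label{flatsec}

In this section the action is uniformly divergent. Thus $U(Rr)/U(r)\to\infty$ as $R\to\infty$, uniformly in $r\ge1$. Also $U(2r)\prec U(r)$, by Lemma \ref{renewal}(3).

\subsection{Random words}
We use Patterson's construction. For $s>\omega$ let $p_s(w)=P(s)^{-1}\sum_{v\in\WW^*}e^{-s|wv|}$. Let $p$ be a pointwise limit of $p_s$ along a sequence $s\downarrow\omega$. Then
$$p(1)=1,\qquad e^{-\omega|w|}\le p(w)\le e^{\omega D}e^{-\omega|w|},\qquad p(w)=\sum_{a\in\WW}p(wa).$$
The last identity holds by dominated convergence, because $P(s)\to\infty$ and $\sa$ is summable. With $Q=e^{2\omega D}$, we have
\begin{equation}\label{quasi}
Q^{-1}p(v)\le p(wv)/p(w)\le Qp(v).
\end{equation}
Let $(W_i)$ be the Markov chain on words that moves from $w$ to $wa$ with probability $p(wa)/p(w)$. Unless stated otherwise, it starts at the empty word. Note that $|W_j|\ge|W_i|-D$ for $j\ge i$, and that $|W_i|\to\infty$.

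\begin{lem}\label{overshoot}
For every $\epsilon>0$ there is $R$ with the following property. Start at any word $w$, let $r\ge1$, and let $T$ be the first time with $|W_T|\ge|w|+r$. Then $|W_T|\le|w|+Rr$ with probability at least $1-\epsilon$.
\end{lem}

\begin{proof}
Otherwise $W_T=wva$ with $|v|\le r+D$ and $|a|>(R-1)r$. Lemma \ref{renewal} gives $\bar\sa(n)\le m_{\sa}(n)/(n+1)\prec1/U(n)$. By \eqref{quasi}, this event has probability $\prec U(r)/U((R-1)r)$.
\end{proof}

Fix a letter $a_0$ and an integer $\Delta\ge\max(1,|a_0|)$. Stopping times may use independent auxiliary randomness and may be infinite.

\begin{defn}
A measure $\nu$ on $\mathbb Z_{\ge0}$ is \emph{attainable from $w$} if the chain started at $w$ admits a stopping time $T$ and an integer \emph{mark} $\xi$, determined at time $T$, such that
$$\big||W_T|-\xi\big|\le\Delta\ \text{ on }\{T<\infty\},\qquad \nu(x)=\mathbb P(T<\infty,\ \xi=x).$$
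\emph{Attainable} means attainable from the empty word.
\end{defn}

The point masses $\delta_0$ and $\delta_1$ are attainable. So are convex combinations of attainable measures. A measure dominated by one that is attainable from $w$ is also attainable from $w$: reject each mark with a suitable probability.

\begin{lem}\label{transfer}
Put $c=2\Delta$. There is $\eta_0>0$ with the following property. If $\nu$ is attainable, $w$ is a word, and $y\ge0$ is an integer with $||w|-y|\le\Delta$, then $\eta_0\,\delta_{y+c}*\nu$ is attainable from $w$. Consequently, if $\nu$ and $\nu'$ are attainable, so is $\eta_0\,\delta_c*\nu*\nu'$.
\end{lem}

\begin{proof}
Apply the stopping rule for $\nu$ to the letters following $w$. By \eqref{quasi}, it produces the mark $x$ with probability at least $Q^{-1}\nu(x)$. It does so at a word $wv$ with
$$y+x-c-D\le|wv|\le y+x+c .$$
Let $j\ge0$ be least with $|wva_0^j|\ge y+x+c$. Then $j$ is uniformly bounded, and $|wva_0^j|\le y+x+c+\Delta$. The next $j$ letters all equal $a_0$ with conditional probability bounded below. In that case stop with the mark $y+x+c$, and otherwise never stop. The resulting measure dominates $\eta_0\,\delta_{y+c}*\nu$ for a uniform $\eta_0$.

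For the last assertion, run this rule after the rule for $\nu'$.
\end{proof}

\subsection{Restoring the lost mass}

\begin{lem}\label{amplify}
For $\eta,\epsilon\in(0,1)$ there is $R$ with the following property. Let $r\ge1$, and let $\nu$ be a probability measure on $[0,r]$ such that $\eta\nu$ is attainable. Then $(1-\epsilon)\lambda*\nu$ is attainable for some probability measure $\lambda$ on $[0,Rr]$.
\end{lem}

\begin{proof}
Put $r'=r+c+\Delta+D+2$. Let $T_0=0$, and let $T_{j+1}$ be the first time after $T_j$ at which the length is at least $|W_{T_j}|+r'$. Put $y_j=\lceil|W_{T_j}|\rceil$. Choose $J$ with $(1-\eta_0\eta)^J\le\epsilon/2$. By Lemma \ref{overshoot} there is $R$, independent of $r$, with $\mathbb P(y_J+c>Rr)\le\epsilon/2$.

For $j<J$, we make a trial at time $T_j$ if we have not yet stopped and $y_j+c\le Rr$. The trial runs a rule attaining $\eta_0\eta\,\delta_{y_j+c}*\nu$ from $W_{T_j}$. It can stop only at a word of length at most $y_j+c+r+\Delta$. All words from time $T_{j+1}$ on are longer than this, so the outcome is known by time $T_{j+1}$.

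Given the past, each trial succeeds with probability $\eta_0\eta$, and its mark then has law $\delta_{y_j+c}*\nu$. The combined rule therefore attains $\lambda_0*\nu$, where
$$\lambda_0(x)=\eta_0\eta\sum_{j<J}\mathbb P(\text{trial $j$ is made and }y_j+c=x).$$
The measure $\lambda_0$ is supported in $[0,Rr]$ and has mass at least $1-\epsilon$. Let $\lambda$ be its normalization.
\end{proof}

\begin{prop}\label{flat}
For every $\epsilon\in(0,1)$ there is $C_\epsilon$ with the following property. For each $n\ge1$ there is a probability measure $\nu$ on $[0,n]$ such that $(1-\epsilon)\nu$ is attainable and
$$\nu(x)\le C_\epsilon/n,\qquad|\nu(x+1)-\nu(x)|\le C_\epsilon/n^2\qquad(x\in\mathbb Z).$$
\end{prop}

\begin{proof}
By Lemma \ref{overshoot} there is an integer $R_0$ such that, for each integer $s\ge1$, some probability measure $\chi_s$ on $[s,R_0s]$ has $\frac12\chi_s$ attainable. Put $\sigma_s=\frac12(\delta_0+\chi_s)$. Then $\frac12\sigma_s$ is attainable, and the Fourier transform satisfies
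\begin{equation}\label{cos}
|\widehat{\sigma_s}(t)|\le\sum_x\chi_s(x)\,|\cos(tx/2)|\le\cos(ts/2)\qquad\text{for }|t|\le\frac{\pi}{R_0s}.
\end{equation}

Let $R$ be given by Lemma \ref{amplify} for $\eta=\eta_0^2/8$ and error $1/2$. Fix an integer $L\ge(R+1)(3+2c)$. We construct probability measures $\nu_j$ on $[0,R_0L^j]$ such that $\frac12\nu_j$ is attainable. Start with $\nu_0=\frac12(\delta_0+\delta_1)$. Given $\nu_j$, put
$$\nu_j'=\delta_{2c}*\nu_j*\nu_j*\sigma_{L^j}.$$
This measure is supported in $[0,(3+2c)R_0L^j]$, and $\eta\nu'_j$ is attainable by Lemma \ref{transfer}. Lemma \ref{amplify} provides $\lambda_j$ such that $\nu_{j+1}=\lambda_j*\nu_j'$ has the required properties.

By construction, $|\widehat{\nu_{j+1}}|\le|\widehat{\nu_j}|^2\,|\widehat{\sigma_{L^j}}|$. Put $t_i=\pi/(R_0L^i)$ and $q=\cos(t_1/2)<1$. We have $|\widehat{\nu_0}(t)|\le q$ for $t_0\le|t|\le\pi$. By \eqref{cos}, $|\widehat{\sigma_{L^i}}(t)|\le q$ for $t_{i+1}\le|t|\le t_i$. Induction gives
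$$|\widehat{\nu_j}(t)|\le q^{2^{j-i}}\qquad\text{for }0\le i\le j\text{ and }t_i\le|t|\le\pi .$$
Consequently, for $l=1,2$,
$$\int_{-\pi}^{\pi}|t|^{l-1}|\widehat{\nu_j}(t)|\,dt\prec L^{-lj}+\sum_{i=0}^jL^{-li}q^{2^{j-i}}\prec L^{-lj}.$$
By Fourier inversion, $\nu_j(x)\prec L^{-j}$ and $|\nu_j(x+1)-\nu_j(x)|\prec L^{-2j}$.

These bounds survive convolution with a probability measure. Apply Lemma \ref{amplify} to $\nu_j$ with the given $\epsilon$. The resulting measure is supported in $[0,R'L^j]$, where $R'$ depends only on $\epsilon$. Take $j$ maximal with $R'L^j\le n$. If $n<R'$, take $\nu=\delta_0$.
\end{proof}

\section{Lower and upper bounds: end of the proof of the Main Theorem}\label{end}

Put $\beta(n)=1/m(n)$ for $n\ge0$. For divergent actions, $\beta(n)\asymp U(n)/n$.

\begin{prop}\label{lower}
If the action is uniformly divergent, then $\beta\preceq\su$.
\end{prop}

\begin{proof}
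Let $\nu'$ be attainable. Count the times $i$ with $||W_i|-z|\le\Delta+D+1$, keeping only those at or after the stopping time. Taking expectations and using \eqref{quasi}, we get
\begin{equation}\label{potential}
(\nu'*\sw)(z)\prec\sum_{|i|\le\Delta+D+2}\sw(z+i),
\end{equation}
with a constant independent of $\nu'$.

Let $n$ be large, and take $\nu$ from Proposition \ref{flat} with $\epsilon=1/2$. Its maximum is at least $1/(2n)$. By the bound on its increments, $\nu\ge1/(4n)$ on an interval $I\subset[0,n]$ of length at least $\delta n$, where $\delta>0$ is fixed.

Put $s=\lfloor\delta n/(2R_0)\rfloor$ and $\chi=\delta_c*\chi_s$, with $R_0$ and $\chi_s$ as in the proof of Proposition \ref{flat}. Then $\chi$ is supported in $[s,\delta n]$. The integer $J=\lceil2n/s\rceil$ is bounded independently of $n$. By Lemma \ref{transfer}, a fixed positive multiple of $\nu*\chi^{*j}$ is attainable for each $j\le J$.

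Let $n\le y\le2n$. A walk from $0$ with steps in $[s,\delta n]$ visits the interval $y-I\subset[0,2n]$ within $J$ steps. Hence
$$\sum_{j=0}^J(\nu*\chi^{*j})(y)\ge\frac1{4n}.$$
For $z\in\{2n-1,2n\}$, the right side of \eqref{potential} is therefore
$$\succ\frac1n\sum_{i<n}\sw(i)\succ\frac{U(n)}n\succ\beta(z).$$
Small values of $z$ are covered by $\su(0)\ge1$.
\end{proof}

\begin{prop}\label{upper}
If the action is uniformly divergent and $\dot\sx*\beta\prec1$, then $\su\prec\beta$.
\end{prop}

\begin{proof}
By Lemma \ref{excursion} and the summability of $\sv_k$, we have $\dot\sa*\beta\prec1$. It suffices to bound $\sw/\beta$. Fix $\delta,\epsilon\in(0,1/4)$, to be chosen later, and let $n$ be large in terms of them. Put $\Gamma_n=\max_{0\le i<n}\sw(i)/\beta(i)$. The implicit constants below do not depend on $\delta$ or $\epsilon$.

Call $i$ a \emph{visit} if $\lceil|W_i|\rceil=n$. Then $\sw(n)$ is at most the expected number of visits. By \eqref{quasi}, for the chain started at $w$ this expectation is
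\begin{equation}\label{visits}
\prec\sum_{|i|\le D+2}\sw\big(n-\lceil|w|\rceil+i\big).
\end{equation}

Let $T$ attain $(1-\epsilon)\nu$, where $\nu$ is the measure on $[0,\lfloor n/4\rfloor]$ from Proposition \ref{flat}. Let $S$ be the first time with $|W_S|>n/2$. There are no visits before $S$, and $T<\infty$ implies $T<S$. So the event $\{T=\infty\}$, which has probability $\epsilon$, is determined at time $S$. We bound the expected number of visits on each of three events.

\emph{Case 1: $T<\infty$.} Apply \eqref{visits} at time $T$. Since $\nu\prec C_\epsilon/n$, the contribution is $\prec C_\epsilon U(n)/n\prec C_\epsilon\beta(n)$.

\emph{Case 2: $T=\infty$ and $|W_S|\le(1-\delta)n$.} Apply \eqref{visits} at time $S$. The indices that occur lie in $[\delta n/2,n)$. So the contribution is $\prec\epsilon\delta^{-1}\Gamma_n\beta(n)$.

\emph{Case 3: $|W_S|>(1-\delta)n$.} A visited word has the form $vav'$, where $va=W_S$ and
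$$|v|\le n/2,\qquad|a|\ge n/4,\qquad|v'|\le2\delta n,\qquad|v|+|a|=n-|v'|+O(1).$$
Its probability is $\prec e^{-\omega(|v|+|a|+|v'|)}$. For fixed $v'$, the sum of $e^{-\omega(|v|+|a|)}$ is
$$\prec\frac{\Gamma_n}n\,\sup(\dot\sa*\beta)\prec\frac{\Gamma_n}n .$$
Summing over $v'$ gives a contribution $\prec\Gamma_nU(2\delta n)/n$.

Altogether,
$$\frac{\sw(n)}{\beta(n)}\prec C_\epsilon+\Big(\frac\epsilon\delta+\frac{U(2\delta n)}{U(n)}\Big)\Gamma_n .$$
Choose $\delta$ by uniform divergence, and then $\epsilon$, so that $\sw(n)/\beta(n)\le C+\Gamma_n/2$ for all large $n$. By induction, $\Gamma_n$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{halves}]
By Lemma \ref{renewal},
\begin{equation}\label{average}
\sum_{j\le n}e^{-\omega j}\Sigma(j)\prec\sum_{j\le n}\Lambda(j)\prec\mu(n)U(n)\prec n .
\end{equation}
With Theorem \ref{formula} this proves (1).

By the same theorem, each lower bound in (2) is equivalent to $\Sigma(n)\succ e^{\omega n}$. If this holds, \eqref{average} gives $\mu(n)U(n)\succ n$, and Lemma \ref{uniform} gives uniform divergence.

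Conversely, assume uniform divergence. Proposition \ref{lower} gives
\begin{equation}\label{compare}
\dot\sx*\beta\preceq\Lambda .
\end{equation}
By Lemma \ref{uniform}, $(\dot\sx*\beta)(n)\ge\mu(n)/m(n)\succ1$. Hence $\Sigma(n)\succ e^{\omega n}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{formula}, each of (1) and (2) is equivalent to $\Sigma(n)\asymp e^{\omega n}$. By the preceding proof, this holds exactly when the action is uniformly divergent and $\Lambda$ is bounded.

Suppose that these two conditions hold. Then $\beta\asymp1/\mu$ by Lemma \ref{uniform}, and \eqref{compare} gives \eqref{tame}.

Conversely, assume (3). By Lemma \ref{uniform}, the action is uniformly divergent and $\beta\asymp1/\mu$. So \eqref{tame} says that $\dot\sx*\beta\prec1$. Proposition \ref{upper} gives $\su\prec\beta$, and hence $\Lambda=\dot\sx*\su$ is bounded.

Under these conditions $\su\approx\beta$, which gives $\sharp N(o,n)\asymp e^{\omega n}/\mu(n)$. Finally, $\su$ is bounded and $\sv_{k_1}$ is summable, so \eqref{nonprim} yields
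$$\sum_ne^{-\omega n}\,\sharp\big(\CC(o,n)\setminus\CC''(o,n)\big)<\infty .$$
Together with (1), this is the last assertion.
\end{proof}

\section{Applications}\label{apps}

\subsection{Kernels of homomorphisms to $\mathbb Z$}\label{kernelsec}
The idea is to exchange bridges and excursions by rotating a path at its lowest point, as in Vervaat's transformation \cite{Ver}.

\begin{proof}[Proof of Theorem \ref{kernel}]
Let $\phi:G\to\mathbb Z$ be the epimorphism. By Lemma \ref{complete}, $\phi$ takes both signs on words. So some nonempty word lies in $H$, and it is contracting by Lemma \ref{length}. We now take this element as $f$. Then $E\le H$. Moreover $E\ne H$, since an element normalizing $E$ moves $A$ a finite Hausdorff distance and so lies in $E$. Thus $H$ is non-elementary, and we may take $b\in H$. With these choices $\Omega\subset H$, so $\phi(\hat g)=\phi(g)$ for all $g\in G$.

By cocompactness, $|\phi(g)|\prec1+|g|$. So $\phi$ is constant on a set $Z\subset N(o,n)$ with $\sharp Z\succ\sharp N(o,n)/n$. The map $(g,h)\mapsto\hat g\,\widehat{h^{-1}}$ sends $Z\times Z$ into $H\cap N(o,2n+O(1))$ with fibers of size $O(n)$. Hence $H$ has critical exponent $\omega$.

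We apply the preceding sections to $H$, keeping the same $\mathbb X$, $K$ and $\me$, as allowed in \S\ref{axes}. Below, words and completions refer to $G$. The sets $\OO_M$ and $\VV_k$, all profiles, and the functions $\Lambda,U,\mu,m$ refer to $H$.

\smallskip\noindent\emph{Step 1: $\su\preceq\dot\sv_k$ for some $k$.}
Fix words $z_\pm$ with $\phi(z_\pm)=\pm1$. For $g\in H$ write $\hat g=vv'$, where $v$ minimizes $\phi$ among the prefixes. Put $w=z_+v'vz_-\in H$. Every prefix of $w$ from $z_+$ to $z_+v'v$ has $\phi\ge1$. So only boundedly many prefixes lie in $H$, and $w\in\VV_k$ for a fixed $k$. Also $|w|=|g|+O(1)$, and each $w$ arises from $O(1+|w|)$ elements $g$.

\smallskip\noindent\emph{Step 2: $\dot\sx\preceq\su$ for large $M$.}
Choose $R\ge D$ such that $Go$ is $R$-dense. Let $h\in\OO_M$ with $|h|>2M$, and let $\gamma$ be its geodesic. Consider the elements $g\in G$ with $d(go,\gamma)\le R$. Any two are joined by a sequence of such elements along which $\phi$ has increments bounded independently of $M$. They all satisfy $d(go,Ho)\ge M-R$, which forces $|\phi(g)|$ to be large when $M$ is large. So, for large $M$, $\phi$ has a constant nonzero sign on them. We treat the positive sign, the other being symmetric.

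Let $y\in\gamma$ be at integer distance from the initial point. Choose $t\in G$ with $d(to,y)\le R$, and put
$$w_1=\widehat{t^{-1}h},\qquad w_2=\hat t,\qquad w=w_1w_2\in H .$$
Then $|w|=|h|+O(1)$, and the pair $(w_1,w_2)$ leaves boundedly many choices for $(h,y)$. It remains to show that $w$ leaves boundedly many choices for $w_1$.

Write $w_1=p_1t^{-1}hq_1$ and $w_2=p_2tq_2$. Apply \eqref{near} to the two parts into which $y$ divides $\gamma$. This gives a constant $l$ with the following properties.
\begin{itemize}
\item If a prefix $v$ of $w_2$ is more than $l$ letters from both ends of $w_2$, then $d(p_2^{-1}vo,\gamma)\le D$. So $\phi(w_1v)>\phi(w_1)$.
\item If a prefix $v$ of $w_1$ is more than $l$ letters from both ends of $w_1$, then $d(tp_1^{-1}vo,\gamma)\le D$. So $\phi(v)>-\phi(t)=\phi(w_1)$.
\end{itemize}
Among the prefixes of $w$ more than $l$ letters from both ends, if there are any, choose one minimizing $\phi$. Then $w_1$ is within $l$ letters of this prefix or of an end of $w$. This completes Step 2.

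\smallskip\noindent\emph{Step 3: $U(n)\asymp\sqrt n$.}
Steps 1 and 2, with \eqref{absorb} and \eqref{Lambda}, give $\Lambda\approx\su*\su$. By \eqref{cheb},
\begin{equation}\label{cubic}
\dot\su\approx\su*\su*\su .
\end{equation}
Suppose that $\su$ is summable, and let $\Phi_j(s)=\sum_n\su(n)e^{s\min(n,j)}$. By \eqref{cubic}, $\Phi_j'\le C\Phi_j^3$ on $[0,1]$, with $C$ independent of $j$. As $\Phi_j(0)$ does not depend on $j$, the numbers $\Phi_j(s)$ are bounded for some $s>0$. Then $\su$ decays exponentially, contrary to the definition of $\omega$. So the action of $H$ is divergent.

Let $\Theta(s)=\sum_n\su(n)e^{-s(n+1)}$. By \eqref{cubic}, $-\Theta'\asymp\Theta^3$ on $(0,1]$. Since $\Theta(s)\to\infty$ as $s\downarrow0$, integration gives $\Theta(s)\asymp s^{-1/2}$. Hence $U(n)\prec\Theta(1/n)\prec\sqrt n$. For the reverse inequality, use
$$\Theta(L/n)\le U(n)+e^{-L/2}\,\Theta\big(L/(2n)\big)$$
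with a large fixed $L$.

\smallskip\noindent\emph{Step 4: the excursions are tame.}
By Step 3 the action of $H$ is uniformly divergent, so $\mu(n)\asymp m_{\sa}(n)\asymp\sqrt n$. For a large fixed integer $L$,
$$\bar\sa(n)\ge\frac{m_{\sa}(Ln)-m_{\sa}(n)}{Ln}\succ\frac1{\mu(n)}.$$
Step 2 and Lemma \ref{renewal}(2) now give $\dot\sx*(1/\mu)\preceq\su*\bar\sa\prec1$. This is \eqref{tame}, and both assertions follow from the Main Theorem.
\end{proof}

\subsection{Examples on trees}\label{examples}
Let $(y_j)_{j\ge1}$ be one of the summable sequences listed below. Put $q_0=1$, and let $q_j$ be the least power of $2$ with $q_j\ge\max(q_{j-1},e^jy_j)$. Let $G_1$ be an increasing union of elementary abelian $2$-groups $P_j$ of order $q_j$, and let $G_2$ be a finite group.

Take a ray with edges of length $1/2$, in which the vertex $j$ and the edge $[j,j+1]$ carry the group $P_j$. At the vertex $0$, attach an edge of length $l/2$ with trivial group, ending at a vertex with group $G_2$. Then $G=G_1*G_2$ acts properly on the Bass--Serre tree, which is locally finite. Let $o$ be the standard lift of the vertex $0$. Elements of $P_j\setminus P_{j-1}$ have length $j$, nontrivial elements of $G_2$ have length $l$, and lengths add along normal forms. Choose $G_2$ and $l>0$ so that
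$$(\sharp G_2-1)\,e^{-l}\sum_{1\ne g\in G_1}e^{-|g|}=1 .$$
Then $\omega=1$ and the action is divergent.

For $M>l$, the sets $\OO_M$ and $G_1$ differ by a finite set. So $\sx(j)=e^{-j}(q_j-q_{j-1})\le2y_j$ for large $j$, and $\sx(j)\ge y_j/2$ whenever $q_j>q_{j-1}$. In (1) and (2) below, $q_j>q_{j-1}$ for all large $j$. In (3) and (4) this holds outside intervals of logarithmic length following the powers of $2$.
\begin{enumerate}
\item Let $y_j=j^{-1-\alpha}$ with $0<\alpha<1$. The prime conjugacy growth formula holds, and $\sharp N(o,n)\asymp e^nn^{\alpha-1}$.
\item Let $y_j=1/(j\log^2(j+1))$. Then $\mu(n)\asymp n/\log^2n$ and $m(n)\asymp n/\log n$. The lower bound fails, although the action is divergent.
\item Let $y_j=j^{-1/2}$ at powers of $2$, and $y_j=j^{-3/2}$ elsewhere. Then $\mu(n)\asymp m(n)\asymp\sqrt n$, but $\dot\sx$ is unbounded. The lower bound holds and the upper bound fails.
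\item Let $y_j=1/j$ at powers of $2$, and $y_j=j^{-3/2}$ elsewhere. Then $\mu(n)\asymp\sqrt n$ and \eqref{tame} holds, so the formula holds. The elements $g\in G_1$ are pairwise non-conjugate and satisfy $g=g^3$. They give a definite proportion of non-primitive classes in $\CC(o,n)$ when $n$ is a large power of $2$.
\end{enumerate}

\subsection{Transcendental growth series}

\begin{proof}[Proof of Corollary \ref{series}]
We have $\mathcal P(z)=(1-z)\sum_n\sharp\CC(o,n)z^n$. By Theorem \ref{formula}, for $0<s\le1$,
$$\mathcal P(e^{-\omega-s})\asymp\Psi(s):=\sum_{n\ge0}\frac{\Lambda(n)}{n+1}\,e^{-s(n+1)}.$$
Let $\Theta(s)=\sum_n\su(n)e^{-s(n+1)}$. By \eqref{cheb} and \eqref{Lambda}, $\dot\su\approx\Lambda*\su$, and so $-\Psi'\asymp-\Theta'/\Theta$. Since the action is divergent, $\Psi(s)\asymp\log\Theta(s)\to\infty$ as $s\downarrow0$. Since $\su$ is bounded, $\Psi(s)\prec\log(1/s)$.

Thus $\mathcal P$ is unbounded at its radius of convergence, but grows there more slowly than any power. This is incompatible with a Puiseux expansion, so $\mathcal P$ is not algebraic.
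\end{proof}

\end{document}
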